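\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\HC}{\textup{HC}}
\newcommand{\lspan}{\textup{span}}
\newcommand{\cl}{\overline}
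\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\udens}{\overline{\textup{dens}}\,}

\begin{document}

\begin{center}
{\LARGE\bf Upper frequently hypercyclic subspaces\\[4pt] in Banach and Fr\'echet spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 2015 B\`es and Menet asked whether a $\Uc$-frequently hypercyclic operator, or even a frequently hypercyclic one, can have a hypercyclic subspace and no $\Uc$-frequently hypercyclic subspace. We solve both parts of this problem. On Banach spaces the answer is no: {\em a $\Uc$-frequently hypercyclic operator on a real or complex Banach space has a $\Uc$-frequently hypercyclic subspace if and only if it has a hypercyclic subspace, and this happens exactly when its essential spectrum meets the closed unit disk}. Moreover, the subspace can be chosen so that its non-zero vectors visit balls with essentially the largest upper density that a dense orbit can achieve. On Fr\'echet spaces the answer is yes: we construct a frequently hypercyclic counterexample on a K\"othe space with a continuous norm.
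\end{abstract}

\section{Introduction}

The notion of {\em hypercyclicity} has been strengthened in two directions. One can ask for many dense orbits, namely for an infinite-dimensional closed subspace whose non-zero vectors are all hypercyclic. For operators on Banach spaces the existence of such a subspace is decided by the essential spectrum, see \cite{GLM,LM,Bar}. One can also ask for a dense orbit that visits each open set often. This leads to the {\em frequently hypercyclic} operators of Bayart and Grivaux \cite{BG} and to the {\em $\Uc$-frequently hypercyclic} operators of Shkarin \cite{Shk}.

Bonilla and Grosse-Erdmann \cite{BGE12} were the first to impose both requirements at once. Menet \cite{Men15} then found a frequently hypercyclic operator that has a hypercyclic subspace but no frequently hypercyclic subspace. For the upper density B\`es and Menet \cite{BesMen} proved that no such example exists among the operators on complex Banach spaces satisfying the Frequent Hypercyclicity Criterion, and they left the general case open.

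Our purpose is to settle their problem. The starting point is the method of L\'opez-Mart\'inez \cite{LM} for recurrent subspaces. There, the essential spectrum provides a basic sequence whose tails have controlled orbits, and this sequence is perturbed into one whose vectors behave well {\em at the same times}, the common times being supplied by {\em quasi-rigidity}. We show that every $\Uc$-frequently hypercyclic operator on a Banach space has enough common times, with a density that does not depend on the number of vectors involved. On Fr\'echet spaces this can fail, and we turn the failure into a counterexample.

Section~\ref{Sec:2} fixes the notation and reviews the earlier work, and Section~\ref{Sec:3} states our results. In Section~\ref{Sec:4} we prove a sufficient condition for the existence of $\Uc$-frequently hypercyclic subspaces. The Banach case is completed in Section~\ref{Sec:5} and the counterexample is built in Section~\ref{Sec:6}. Section~\ref{Sec:7} contains applications and questions. Standard terminology is taken from \cite{BaMa,GrPe}.

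\section{Notation and basic concepts}\label{Sec:2}

\subsection{General background}

Throughout, $X$ is a separable infinite-dimensional Banach or Fr\'echet space over $\KK=\RR$ or $\CC$, and $\Lc(X)$ is the set of continuous linear operators on $X$. Intervals are intervals of $\NN_0=\NN\cup\{0\}$ unless the context says otherwise. For $A\subset\NN_0$ we put
\[
d_N(A):=\frac{\#(A\cap[0,N))}{N},\qquad \udens A:=\limsup_{N\to\infty}d_N(A).
\]
The latter is the {\em upper density} of $A$, and the corresponding lower limit is its {\em lower density}. Given $T\in\Lc(X)$, $x\in X$ and $V\subset X$, let $\Nc(x,V):=\{n\in\NN_0:T^nx\in V\}$. The vector $x$ is:
\begin{enumerate}[(a)]
\item {\em recurrent}, if $\Nc(x,V)$ is infinite for each neighbourhood $V$ of $x$;
\item {\em hypercyclic}, if $\Nc(x,V)\neq\varnothing$ for each non-empty open set $V$, in which case we write $x\in\HC(T)$;
\item {\em $\Uc$-frequently hypercyclic} (resp.\ {\em frequently hypercyclic}), if $\Nc(x,V)$ has positive upper (resp.\ lower) density for each non-empty open set $V$.
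\end{enumerate}
In (b) and (c), the same adjective is applied to $T$ when such a vector exists.

\begin{definition}
A {\em recurrent}, {\em hypercyclic} or {\em $\Uc$-frequently hypercyclic subspace} for $T$ is an infinite-dimensional closed subspace of $X$ in which every non-zero vector has the corresponding property.
\end{definition}

Let $X$ be a Banach space. We write $B(y,r)$ for its open balls. The symbol $\til T$ stands for $T$ itself if $\KK=\CC$, and for the complexification $x+iy\mapsto Tx+iTy$ if $\KK=\RR$. The {\em essential spectrum} $\sigma_e(\til T)$ is the set of $\lambda\in\CC$ such that $\til T-\lambda$ is not Fredholm, and $\cl\DD$ is the closed unit disk.

\subsection{Hypercyclic and $\Uc$-frequently hypercyclic subspaces}

Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} proved that a weakly mixing operator on a complex Banach space has a hypercyclic subspace if and only if $\sigma_e(T)\cap\cl\DD\neq\varnothing$. Barbosa \cite{Bar} has recently replaced weak mixing by hypercyclicity. The counterpart for recurrence, which also covers real scalars, is contained in \cite[Theorems~3.3 and~3.4, Proposition~7.9]{LM}:

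\begin{theorem}[\textbf{\cite{LM}}]\label{The:LM}
A hypercyclic operator $T$ on a real or complex Banach space has a recurrent subspace if and only if $\sigma_e(\til T)\cap\cl\DD\neq\varnothing$.
\end{theorem}

On Fr\'echet spaces we will use a criterion of Menet, which extends results of Montes-Rodr\'iguez \cite{Mon} and of Le\'on-Saavedra and M\"uller \cite{LeMu}. It is also stated in \cite[Theorem~1.4]{BesMen}.

\begin{theorem}[\textbf{\cite{Men14}}]\label{The:Menet}
Let $X$ be a Fr\'echet space with a continuous norm and let $T\in\Lc(X)$ satisfy the Hypercyclicity Criterion along $(n_k)_{k\in\NN}$. Let $(M_k)_{k\in\NN}$ be a non-increasing sequence of infinite-dimensional closed subspaces. Suppose that for each continuous seminorm $p$ there is a continuous seminorm $p'$ with $p(T^{n_k}x)\leq p'(x)$ for all $k\in\NN$ and $x\in M_k$. Then $T$ has a hypercyclic subspace.
\end{theorem}

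These results give no information on how often the orbits visit an open set. The main result in that direction is the following.

\begin{theorem}[\textbf{\cite{BesMen}}]\label{The:BM}
An operator on a complex Banach space that satisfies the Frequent Hypercyclicity Criterion has a $\Uc$-frequently hypercyclic subspace if and only if it has a hypercyclic subspace.
\end{theorem}

The criterion is a strong assumption. It forces the operator to be mixing, chaotic and frequently hypercyclic, and a $\Uc$-frequently hypercyclic operator can fail each of these properties, see \cite{BR,GMM}. B\`es and Menet, who work in the setting of Fr\'echet spaces, therefore asked:

\begin{question}[\textbf{\cite[Problem~1]{BesMen}}]\label{Q:BM}
Is there a $\Uc$-frequently hypercyclic operator with a hypercyclic subspace but no $\Uc$-frequently hypercyclic subspace? Is there a frequently hypercyclic one?
\end{question}

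The recent paper of Albuquerque, Alves, Botelho and F\'avaro \cite{AABF} refines the results of \cite{BesMen} for weighted shifts on $\ell^p$ and solves Problem~2 of \cite{BesMen}. To our knowledge Question~\ref{Q:BM} has remained open, even on Hilbert spaces.

\section{$\Uc$-frequently hypercyclic subspaces}\label{Sec:3}

For a hypercyclic operator $T\in\Lc(X)$ and an open set $V\subset X$ define
\[
D_T(V):=\sup\left\{\udens\Nc(x,V):x\in\HC(T)\right\}.
\]
This quantity is non-decreasing in $V$. It satisfies $D_T(cV)=D_T(V)$ for each scalar $c\neq0$, because $\HC(T)$ is invariant under multiplication by $c$. If $T$ is $\Uc$-frequently hypercyclic, then $D_T(V)>0$ for every non-empty open set $V$.

Our first result should be compared with \cite[Theorem~3.2]{LM}. It keeps the assumption on the subspaces, now for all the powers of $T$, and it needs no criterion.

\begin{theorem}\label{The:sufficient}
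Let $X$ be a real or complex Banach space and let $T\in\Lc(X)$ be hypercyclic. Suppose that $\sup_{n\in\NN}\|T^n|_{E_n}\|<\infty$ for some non-increasing sequence $(E_n)_{n\in\NN}$ of infinite-dimensional closed subspaces. Then there is an infinite-dimensional closed subspace $F\subset X$ such that
\[
\udens\Nc(x,B(y,\rho))\geq D_T(B(y,r))
\]
for all $x\in F\setminus\{0\}$, $y\in X$ and $0<r<\rho$. In particular, if $T$ is $\Uc$-frequently hypercyclic, then $F$ is a $\Uc$-frequently hypercyclic subspace.
\end{theorem}

From it we obtain a complete characterization, which contains Theorem~\ref{The:BM} and answers both parts of Question~\ref{Q:BM} in the negative for Banach spaces.

\begin{theorem}\label{The:Banach}
For a $\Uc$-frequently hypercyclic operator $T$ on a real or complex Banach space, the following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $T$ has a $\Uc$-frequently hypercyclic subspace;
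\item $T$ has a hypercyclic subspace;
\item $T$ has a recurrent subspace;
\item $\sigma_e(\til T)\cap\cl\DD\neq\varnothing$;
\item $\sup_{n\in\NN}\|T^n|_{E_n}\|<\infty$ for some non-increasing sequence $(E_n)_{n\in\NN}$ of infinite-dimensional closed subspaces.
\end{enumerate}
\end{theorem}

For Fr\'echet spaces both parts of the question have a positive answer, even in the presence of a continuous norm.

\begin{theorem}\label{The:Frechet}
Over $\RR$ and over $\CC$ there exist a K\"othe sequence space $X$ with a continuous norm $p_1$ and a frequently hypercyclic operator $T\in\Lc(X)$ such that:
\begin{enumerate}[{\em(a)}]
\item $T$ has a hypercyclic subspace;
\item every infinite-dimensional closed subspace of $X$ contains a vector $x$ with $p_1(T^mx)>\sqrt m$ for all $m$ outside a set of density zero.
\end{enumerate}
In particular, $T$ has no $\Uc$-frequently hypercyclic subspace.
\end{theorem}

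\section{Sufficient conditions for $\Uc$-frequently hypercyclic subspaces}\label{Sec:4}

Here $X$ is a Banach space and we prove Theorem~\ref{The:sufficient}. The proof has two ingredients:
\begin{enumerate}[--]
\item among any $k$ vectors, after a small perturbation, one can be made to visit a given ball while the others stay near zero, with a density independent of $k$;
\item a basic sequence chosen in the spaces $E_n$ is perturbed as in \cite[Section~4]{LM}, a technique that goes back to \cite{Mon,LeMu}. As in \cite{LM,Bar}, each new vector is selected after the relevant finite set of times has been fixed.
\end{enumerate}

\subsection{Simultaneous visits}

An orbit may be very large during a positive proportion of the time. The next lemma shows that it is rarely large $m$ steps after a visit to a bounded set. The point is that the bound does not depend on $m$.

\begin{lemma}\label{Lem:tight}
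Let $T\in\Lc(X)$, $u\in X$ and $\eta>0$, and let $V\subset X$ be bounded. There is $R>0$ such that, for every finite set $M\subset\NN_0$,
\[
\udens\left\{n\in\Nc(u,V):\|T^{n+m}u\|\leq R\text{ for all }m\in M\right\}\geq\udens\Nc(u,V)-\eta\cdot\#M.
\]
\end{lemma}

\begin{proof}
By a diagonal argument there is an increasing sequence $(N_i)_{i\in\NN}$ such that $d_{N_i}(\Nc(u,V))\to\udens\Nc(u,V)$ and the limit
\[
\beta(R):=\lim_{i\to\infty}d_{N_i}\left(\{n:\|T^nu\|\leq R\}\right)
\]
exists for every $R\in\NN$. Since $\beta$ is non-decreasing and bounded, we can fix $R\in\NN$ with $\beta(R')-\beta(R)\leq\eta$ for all integers $R'\geq R$.

Given $m\in\NN_0$, take an integer $R'\geq R$ that bounds the norm on $T^m(V)$. Then
\[
\{n\in\Nc(u,V):\|T^{n+m}u\|>R\}\subset\{n:R<\|T^{n+m}u\|\leq R'\}.
\]
A translation by $m$ changes $d_N$ by at most $m/N$. Hence $d_{N_i}$ of the right-hand side tends to $\beta(R')-\beta(R)\leq\eta$. It remains to remove from $\Nc(u,V)$ the set on the left for each $m\in M$.
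\end{proof}

The following statement will play the role that quasi-rigidity has in \cite{LM}.

\begin{proposition}\label{Pro:joint}
Let $T\in\Lc(X)$ be hypercyclic, let $V$ be an open ball and let $U_1,\dots,U_k$ be non-empty open sets. For every $i\in\{1,\dots,k\}$ and $\eps>0$ there are vectors $x_j\in U_j$, $1\leq j\leq k$, such that
\[
\udens\left\{n:T^nx_i\in V\text{ and }\|T^nx_j\|<\eps\text{ for all }j\neq i\right\}>D_T(V)-\eps.
\]
\end{proposition}

\begin{proof}
Choose $u\in\HC(T)$ with $\udens\Nc(u,V)>D_T(V)-\eps/2$. Replacing $u$ by one of its iterates, we may assume that $x_i:=u$ belongs to $U_i$. Let $R$ be given by Lemma~\ref{Lem:tight} for $\eta=\eps/(2k)$, and put $c:=\eps/(2R)$. The vector $cu$ is hypercyclic, so for each $j\neq i$ there is $m_j$ with $x_j:=cT^{m_j}u\in U_j$. If $\|T^{n+m_j}u\|\leq R$, then $\|T^nx_j\|\leq\eps/2$. Now apply the lemma to $M=\{m_j:j\neq i\}$.
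\end{proof}

\subsection{Proof of Theorem~\ref{The:sufficient}}

Put $E_0:=X$ and $C:=\sup_{n\in\NN_0}\|T^n|_{E_n}\|$. By Mazur's construction \cite[Lemma~C.1.1]{BaMa} there is a normalized basic sequence $(e_n)_{n\in\NN}$ with $e_n\in E_n$. Let $K\geq1$ bound the norms of its coefficient functionals.

Let $\Vc$ be the family of open balls with rational radius and centre in a fixed countable dense set. Take a sequence $(i_k,V_k)_{k\in\NN}$, with $i_k\leq k$, in which every element of $\NN\times\Vc$ appears infinitely often.

\begin{claim}
There are integers $0=N_0<N_1<N_2<\cdots$, sets $A_k\subset[0,N_k)$ and vectors $f_k\in X$ such that, writing $l_k:=N_{k-1}+1$, we have for all $k\in\NN$:
\begin{enumerate}[{\em(i)}]
\item $\|T^n(f_k-e_{l_k})\|<2^{-k-1}/K$ for $0\leq n\leq N_{k-1}$;
\item $d_{N_k}(A_k)>D_T(V_k)-4^{-k}$;
\item if $n\in A_k$, then $T^nf_{i_k}\in V_k$ and $\|T^nf_j\|<4^{-k}$ for all $j\leq k$ with $j\neq i_k$.
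\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
At the beginning of step $k$ we have $N_{k-1}$ and open balls $U_j^{k-1}$ for $1\leq j<k$. Let $U_k^{k-1}$ be the open neighbourhood of $e_{l_k}$ formed by the vectors $f_k$ that satisfy (i). Apply Proposition~\ref{Pro:joint} to $V_k$, to the sets $U_1^{k-1},\dots,U_k^{k-1}$, to the index $i_k$ and to $\eps=4^{-k}$. We get vectors $x_j\in U_j^{k-1}$, an integer $N_k>N_{k-1}$ and a set $A_k\subset[0,N_k)$ such that (ii) holds and (iii) holds for $(x_1,\dots,x_k)$.

Property (iii) consists of finitely many open conditions. So we can choose open balls $U_j^k$ centred at $x_j$, of radius less than $1/k$ and with $\cl{U_j^k}\subset U_j^{k-1}$, such that (iii) holds for every tuple in $U_1^k\times\cdots\times U_k^k$. This ends step $k$. By completeness, for each $j$ there is a vector $f_j\in\bigcap_{k\geq j-1}U_j^k$. These vectors satisfy (i) and (iii).
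\end{proof}

Taking $n=0$ in (i) gives $\sum_kK\|f_k-e_{l_k}\|<1$. By the principle of small perturbations \cite[Proposition~1.a.9]{LT}, \cite[Lemma~10.6]{GrPe}, the sequence $(f_k)_{k\in\NN}$ is basic and equivalent to $(e_{l_k})_{k\in\NN}$. Let $F$ be its closed linear span.

Take $x=\sum_ja_jf_j\in F\setminus\{0\}$ and fix $i$ with $a_i\neq0$. The sequence $a=(a_j)_{j\in\NN}$ is bounded and the series $\sum_ja_je_{l_j}$ converges. Suppose that $i_k=i$ and $n\in A_k$. For $j>k$ we have $n<N_k\leq N_{j-1}<l_j$, so $e_{l_j}\in E_n$ and (i) applies to $f_j$. Therefore
\begin{align*}
\|T^nx-a_iT^nf_i\|&\leq\sum_{j\leq k,\,j\neq i}|a_j|\,\|T^nf_j\|+\sum_{j>k}|a_j|\,\|T^n(f_j-e_{l_j})\|+\Big\|T^n\sum_{j>k}a_je_{l_j}\Big\|\\
&\leq\|a\|_\infty\left(k4^{-k}+2^{-k}\right)+C\Big\|\sum_{j>k}a_je_{l_j}\Big\|=:\eps_k,
\end{align*}
and $\eps_k\to0$ as $k\to\infty$.

Given $y\in X$ and $0<r<\rho$, choose $V\in\Vc$ with $B(y,r)\subset a_iV\subset B(y,\frac{r+\rho}2)$. There are infinitely many $k$ with $(i_k,V_k)=(i,V)$ and $\eps_k<\frac{\rho-r}2$. For each of them $A_k\subset\Nc(x,B(y,\rho))$. By (ii),
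\[
\udens\Nc(x,B(y,\rho))\geq D_T(V)=D_T(a_iV)\geq D_T(B(y,r)).
\]
This completes the proof.\qed

\subsection{Comments on Theorem~\ref{The:sufficient}}

\begin{remark}[\textbf{The densities are optimal}]
Let $T$ be $\Uc$-frequently hypercyclic and fix $y\in X$. The monotone function $r\mapsto D_T(B(y,r))$ is continuous outside a countable set. At each point of continuity, $\udens\Nc(x,B(y,r))=D_T(B(y,r))$ for all $x\in F\setminus\{0\}$.
\end{remark}

\begin{remark}[\textbf{Related results}]
It is known that the visiting density of a typical vector can be bounded below in terms of the target set alone \cite{BR,BGE18}. It is also known that finite direct sums $T\oplus\cdots\oplus T$ of a $\Uc$-frequently hypercyclic operator are $\Uc$-frequently hypercyclic \cite[Corollary~2.11]{EEM}. The additional information in Proposition~\ref{Pro:joint} is that no density is lost as the number of summands grows. The function $\beta$ in Lemma~\ref{Lem:tight} is close in spirit to the parameter $c(T)$ of Grivaux and Matheron \cite{GM}.
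\end{remark}

\section{The Banach case}\label{Sec:5}

We adapt the spectral argument of \cite{GLM} and \cite[Section~5.2]{LM} so that it treats real and complex scalars together. Three classical facts are needed, all valid over both fields:
\begin{enumerate}[(F1)]
\item if $T$ is hypercyclic, then $P(T)$ has dense range for each non-zero polynomial $P$ with coefficients in $\KK$ \cite[Theorem~2.54]{GrPe};
\item an operator that is not bounded below on any finite-codimensional closed subspace is compact on some infinite-dimensional closed subspace \cite[Proposition~2.c.4]{LT};
\item a compact operator has norm at most $1$ on some finite-codimensional closed subspace \cite[Lemma~8.13]{BaMa}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{The:Banach}}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follow from the definitions. Theorem~\ref{The:LM} gives (iii) $\Rightarrow$ (iv), and Theorem~\ref{The:sufficient} gives (v) $\Rightarrow$ (i).

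To prove (iv) $\Rightarrow$ (v), let $\lambda\in\sigma_e(\til T)\cap\cl\DD$. Put $P(z):=z-\lambda$ if $\lambda\in\KK$, and $P(z):=(z-\lambda)(z-\cl\lambda)$ otherwise. Suppose that $P(T)$ is bounded below on a finite-codimensional closed subspace. Then it has finite-dimensional kernel and closed range, so it is onto by (F1). Thus $P(\til T)$ is onto and has finite-dimensional kernel. The same is then true of its factor $\til T-\lambda$, which contradicts $\lambda\in\sigma_e(\til T)$. By (F2), $P(T)$ is compact on some infinite-dimensional closed subspace $E$.

Write $z^n=Q_n(z)P(z)+S_n(z)$ with $\deg S_n<\deg P$. The roots of $P$ are simple and lie in $\cl\DD$, and $S_n$ interpolates $z^n$ at them. Hence the coefficients of $S_n$ are bounded in $n$, and $C:=\sup_n\|S_n(T)\|<\infty$. Each operator $Q_n(T)P(T)|_E$ is compact. Using (F3) and taking finite intersections, we find a non-increasing sequence $(E_n)_{n\in\NN}$ of finite-codimensional closed subspaces of $E$ with $\|Q_n(T)P(T)|_{E_n}\|\leq1$. Then $\|T^n|_{E_n}\|\leq C+1$ for all $n$.\qed

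\section{The Fr\'echet case}\label{Sec:6}

We now prove Theorem~\ref{The:Frechet}. Following an approach due to Read (see for instance \cite{dRR}), we let $T$ be multiplication by $z$ on a completion of $\KK[z]$, with a topology designed to prescribe the orbit of the polynomial $1$. This orbit will be near its targets during certain blocks of time and very large outside them. The blocks are placed at random, so that many linearly independent vectors are rarely small together.

\subsection{A family of blocks}

In the next lemma, blocks of different lengths are placed in different intervals of a geometric scale, a device used in \cite{BR}. We need the bounded differences inequality \cite{McD}: if $Y$ is a function of $n$ independent random variables, and changing one of them changes $Y$ by at most $c$, then $\mathbb P(Y\geq\mathbb EY+t)\leq\exp(-2t^2/(nc^2))$ for $t>0$.

\begin{lemma}\label{Lem:blocks}
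There is a family of pairwise disjoint finite intervals of $\NN_0$, called blocks, with the following properties. Here $Z$ is the union of all blocks, and a $q$-block is a block with $q$ elements.
\begin{enumerate}[{\em(B1)}]
\item For each $q\in\NN$, the first elements of the $q$-blocks form a set of positive lower density.
\item Each $q$-block lies in $[8^q,\infty)$ and is at distance at least $4^q$ from every other block.
\item If $s$ belongs to a $q$-block and $N\leq s$, then $s+m$ belongs to a different block for at most $q4^{-q}N$ values of $m\in[0,N)$.
\item For each $\eta>0$ there is $k\in\NN$ such that, for all large $N$ and all $S\subset[0,N)$ with $\#S\geq k$, we have $S+m\subset Z$ for at most $\eta N$ values of $m\in[0,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\NN$ let $I_n:=[8^n,2\cdot8^n)$, and let $q=q(n)\leq n$ be such that $n$ is an odd multiple of $2^{q-1}$. The {\em candidates} in $I_n$ are the $8^{n-q}$ intervals $[r,r+q)$ with $r\in I_n$ a multiple of $8^q$. Each candidate is declared to be a block with probability $1/2$, independently of the others.

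Properties (B2) and (B3) hold for every outcome. Two candidates in $I_n$ are at distance at least $8^q-q\geq4^q$. For $n<n'$, the distance from $I_n$ to $I_{n'}$ is at least $\frac34 8^{n'}\geq4^{n'}$. This gives (B2). In (B3), if $s\in I_n$ then $s+m<8^{n+1}$, so only $q$-blocks can be reached. The $j$-th one to the right of the block of $s$ starts at or after $s+j4^q$. Hence at most $4^{-q}N$ of them are reached.

For (B1), fix $q$. If $q(n)=q$, then by Chebyshev's inequality the probability that fewer than a quarter of the candidates in $I_n$ are blocks is at most $4\cdot8^{q-n}$. By the Borel--Cantelli lemma, almost surely this occurs for only finitely many $n$. The integers $n$ with $q(n)=q$ form an arithmetic progression of difference $2^q$, so (B1) holds almost surely.

For (B4), fix $Q\in\NN$ and $k:=Q^2$, and let $S\subset[0,N)$ have $k$ elements. The candidates with $q$ elements cover at most $2Nq8^{-q}$ points of $[0,2N)$. So the number of $m\in[0,N)$ for which $S+m$ meets a candidate with more than $Q$ elements is at most $2kN\sum_{q>Q}q8^{-q}$.

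Let $Y$ be the number of $m\in[0,N)$ for which $S+m$ is covered by blocks with at most $Q$ elements. Such a covering requires at least $k/Q=Q$ specified candidates to be blocks, so $\mathbb EY\leq2^{-Q}N$. At most $2N$ candidates affect $Y$, and each changes it by at most $kQ=Q^3$. Thus
\[
\mathbb P\left(Y\geq2^{1-Q}N\right)\leq\exp\left(-4^{-Q}Q^{-6}N\right).
\]
There are at most $N^k$ sets $S$, and $N^k$ times this bound is summable in $N$. Hence, almost surely, for every $Q$ the conclusion of (B4) holds with $k=Q^2$ and
\[
\eta=2^{1-Q}+2Q^2\sum_{q>Q}q8^{-q}.
\]
This number tends to $0$ as $Q\to\infty$.
\end{proof}

Fix such a family. The {\em type} of $s\in\NN_0$ is $\tau(s):=q$ if $s$ belongs to a $q$-block, and $\tau(s):=0$ if $s\notin Z$. Note that $\tau(s)\leq s$.

\subsection{The space and the operator}

Put $H_s:=100^{2s^2}$. Define $a_s:=1/\tau(s)$ for $s\in Z$ and $a_s:=H_s$ for $s\notin Z$. Let $X$ be the K\"othe space of all $x=(x_s)_{s\in\NN_0}\in\KK^{\NN_0}$ such that
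\[
p_j(x):=\sum_{s\in\NN_0}|x_s|\max_{0\leq d<j}a_{s+d}<\infty\quad\text{for every }j\in\NN.
\]
With the increasing sequence of norms $(p_j)_{j\in\NN}$ it is a Fr\'echet space. The unit vectors $(e_s)_{s\in\NN_0}$ form a Schauder basis, with coordinate functionals $(e_s^*)_{s\in\NN_0}$.

For $P\in\KK[z]$ let $[P]_t$ be the coefficient of $z^t$, and let $|P|:=\sum_t|[P]_t|$. Choose polynomials $(v_q)_{q\in\NN}$ with $\deg v_q\leq q$ and $|v_q|\leq q$, in such a way that every polynomial with rational (or Gaussian rational) coefficients appears infinitely often. Set
\[
w_s:=\begin{cases}z^{s-r}v_q&\text{if $s$ belongs to the $q$-block }[r,r+q),\\0&\text{if }s\notin Z.\end{cases}
\]
For $s\in Z$ we have $\deg w_s<2\tau(s)<s$ and $|w_s|\leq\tau(s)$. So $z^s-w_s$ is monic of degree $s$ for every $s$, and we can identify the finitely supported sequences with $\KK[z]$ by means of
\[
e_s=z^s-w_s\qquad(s\in\NN_0).
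\]
In particular, $e_i^*$ vanishes on the polynomials of degree less than $i$, and it equals $1$ on the monic polynomials of degree $i$. Write $\|P\|_e:=\sum_i|e_i^*(P)|$.

\begin{lemma}\label{Lem:coord}
We have $\|z^n\|_e\leq n+1$ for all $n\in\NN_0$. Moreover, $|e_i^*(z^me_s)|\leq8^s$ whenever $s\geq1$ and $i\geq m\geq0$.
\end{lemma}

\begin{proof}
The first bound is clear if $n\notin Z$. If $\tau(n)=q\geq1$, then by induction $\|z^n\|_e\leq1+\|w_n\|_e\leq1+2q^2\leq1+8^q\leq1+n$.

Next we check that $|e_i^*(z^{m+t})|\leq2t+1$ for $i\geq m$ and $t\geq0$. This is clear if $e_i^*(w_{m+t})=0$. Otherwise $q:=\tau(m+t)$ satisfies $m\leq i<2q$ and $m+t\geq8^q\geq4q$. Then $m<t$, and the first bound applies. Since $e_s$ has degree $s$ and $|e_s|\leq s+1$, we conclude that $|e_i^*(z^me_s)|\leq(s+1)(2s+1)\leq8^s$.
\end{proof}

Let $T$ be multiplication by $z$ on $\KK[z]$. By the definition of $w_s$,
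\begin{equation}\label{eq:shift}
T^me_s=e_{s+m}\quad\text{if $s$ and $s+m$ belong to the same block.}
\end{equation}

\begin{proposition}\label{Pro:basic}
The map $T$ extends to a continuous operator on $X$, which is frequently hypercyclic and has a hypercyclic subspace.
\end{proposition}

\begin{proof}
{\em Continuity.} We have $Te_s=e_{s+1}+g_s$ with $g_s:=w_{s+1}-zw_s$, and $p_j(e_{s+1})\leq p_{j+1}(e_s)$. The polynomial $g_s$ vanishes unless $s+1$ is the first element of a $q$-block or $s$ is the last one, for some $q$. In these cases $g_s$ equals $v_q$ or $-z^qv_q$. By Lemma~\ref{Lem:coord}, and since $a_n\leq H_n$ for all $n$, we get $p_j(g_s)\leq q(2q+1)H_{2q+j}$. On the other hand, one of $s$, $s+1$ lies outside $Z$, so $p_2(e_s)\geq H_s\geq H_{8^q-1}$. The constant
\[
C_j:=\sup_{q\in\NN}\frac{q(2q+1)H_{2q+j}}{H_{8^q-1}}
\]
is finite, and $p_j(Te_s)\leq(1+C_j)p_{j+1}(e_s)$ for all $s$. As the norms are of $\ell^1$ type, the same inequality holds on all of $\KK[z]$. Hence $T$ extends continuously to $X$.

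{\em Frequent hypercyclicity.} If $r$ is the first element of a $q$-block, then $T^re_0=z^r=v_q+e_r$, and $p_j(e_r)=1/q$ for $j\leq q$. Every non-empty open set contains a polynomial that equals $v_q$ for arbitrarily large $q$. So (B1) shows that $e_0$ is a frequently hypercyclic vector.

{\em Hypercyclic subspace.} Being frequently hypercyclic, $T$ is weakly mixing, and hence it satisfies the Hypercyclicity Criterion along some increasing sequence $(n_k)_{k\in\NN}$, see \cite[Theorems~9.8 and~3.15]{GrPe}. For each $q$ let $r_q$ be the first element of some $q$-block, and put
\[
M_k:=\cl{\lspan}\{e_{r_q}:q\geq n_k+k\}.
\]
By \eqref{eq:shift}, $p_j(T^{n_k}x)=p_1(x)$ for all $x\in M_k$ and $j\leq k$. Thus Theorem~\ref{The:Menet} applies, taking $p'=p_1+\sum_{k<j}p_j\circ T^{n_k}$ for $p=p_j$.
\end{proof}

\subsection{Independent vectors are rarely small together}

\begin{proposition}\label{Pro:rare}
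Let $\eta>0$, let $k$ be given by {\em(B4)}, and let $x^1,\dots,x^k\in X$ be linearly independent. Then the set
\[
G:=\left\{m\in\NN_0:p_1(T^mx^j)\leq m^2\text{ for all }j\leq k\right\}
\]
has upper density at most $\eta$.
\end{proposition}

\begin{proof}
We will replace the vectors $x^j$ by polynomials, and show that for $m\in G$ the translation by $m$ moves the positions of their large coefficients into $Z$.

\medskip
\noindent\textbf{Step 1: the polynomials.} By linear independence there are $s_0\in\NN$ and $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\sum_{s\leq s_0}\Big|\sum_{j\leq k}\alpha_jx_s^j\Big|\geq\kappa\quad\text{whenever}\quad\sum_{j\leq k}|\alpha_j|=1.
\end{equation}
Put $\theta_t:=c\cdot100^{-t^2}$, where $c>0$ is so small that $\sum_{t\geq0}2\theta_t(t+1)<\kappa$. For $s>t$ we have $\theta_s\leq100^{-s}\theta_t$, and therefore
\begin{equation}\label{eq:tail}
\sum_{s>t}8^s\theta_s\leq\theta_t/4.
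\end{equation}
Define
\begin{align*}
\Lambda&:=[0,s_0]\cup\Big\{s:\max_{j\leq k}|x_s^j|>\theta_s\Big\},\\
R_m&:=\{s:\text{no block contains both $s$ and $s+m$}\},\qquad\Lambda_m:=\Lambda\cap R_m.
\end{align*}
The set $R_m$ contains every $s$ with $\tau(s)\leq m$. If $s\in R_m$, then $[s,s+m]\not\subset Z$, so $H_s|x_s^j|\leq p_{m+1}(x^j)$. Since $\theta_sH_s\to\infty$, each $\Lambda_m$ is finite. In particular, $\Lambda$ has only finitely many elements of each type. Let $s_1\geq s_0$ be an upper bound for those of type $0$. Put
\[
q_m:=\max_{s\in\Lambda_m}\tau(s),\qquad y_m^j:=\sum_{s\in\Lambda_m}x_s^je_s.
\]
The polynomials $w_s$ with $s\in\Lambda_m$ vanish or have degree less than $2q_m$. Hence
\begin{equation}\label{eq:coef}
\text{for }t\geq2q_m:\qquad[y_m^j]_t=\begin{cases}x_t^j&\text{if }t\in\Lambda_m,\\0&\text{otherwise.}\end{cases}
\end{equation}
Finally, fix $m_0>\max\{s_1,4^{s_0}\}$ such that $m^2/H_m\leq c/4$ for all $m\geq m_0$.

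\begin{claim}
Let $m\in G$ with $m\geq m_0$. Let $t\in R_m$ satisfy $m+t\geq2q_m$ and $m+t\notin Z$. Then, for every $j\leq k$, we have $|[y_m^j]_t|\leq\theta_t/2$ if $t\in\Lambda$, and $|[y_m^j]_t|\leq3\theta_t/2$ if $t\notin\Lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $x=x^j$, $y=y_m^j$ and $i=m+t$. Since $i\notin Z$ and $H_i\geq H_mH_t$,
\begin{equation}\label{eq:one}
|e_i^*(T^mx)|\leq m^2/H_i\leq\theta_t/4.
\end{equation}

Next, $T^my=\sum_n[y]_n(e_{m+n}+w_{m+n})$. Suppose that $[y]_n\,e_i^*(w_{m+n})\neq0$ for some $n$, and let $q:=\tau(m+n)\geq1$. Then $2q>i\geq\max\{m,2q_m\}$, and $n\geq8^q-m>2q$. By \eqref{eq:coef} we have $n\in\Lambda_m$, so $\tau(n)\leq q_m<q$. Thus $n$ lies outside the $q$-block containing $m+n$, at distance at most $m<2q\leq4^q$ from it. By (B2), $\tau(n)=0$. This gives $n\leq s_1<m<2q<n$, which is absurd. Consequently,
\begin{equation}\label{eq:two}
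e_i^*(T^my)=[y]_t.
\end{equation}

It remains to estimate $e_i^*(T^m(x-y))=\sum_{s\notin\Lambda_m}x_s\,e_i^*(T^me_s)$.
\begin{enumerate}[--]
\item The terms with $s<t$ vanish, because $\deg T^me_s<i$.
\item Since $t\in R_m$, the term $s=t$ is present only if $t\notin\Lambda$. It then equals $x_t$, and $|x_t|\leq\theta_t$.
\item The terms with $s>t$ and $s\notin R_m$ vanish by \eqref{eq:shift}.
\item In the remaining terms $s>t$ and $s\notin\Lambda$. Their moduli add up to at most $\theta_t/4$, by Lemma~\ref{Lem:coord} and \eqref{eq:tail}.
\end{enumerate}
Together with \eqref{eq:one} and \eqref{eq:two}, this proves the Claim.
\end{proof}

\noindent\textbf{Step 2: the polynomials are constant on long ranges of $G$.} Let $m\in G$ with $m\geq m_0$. The Claim and \eqref{eq:coef} show that
\begin{equation}\label{eq:lead}
t\in\Lambda_m,\quad t>s_0,\quad t\geq2q_m\qquad\Longrightarrow\qquad m+t\in Z.
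\end{equation}
We deduce that
\begin{equation}\label{eq:late}
m\geq4^{q_m}.
\end{equation}
Indeed, this follows from the choice of $m_0$ if $q_m\leq s_0$. Otherwise take $t\in\Lambda_m$ of type $q_m$. Then $t\geq8^{q_m}$, so \eqref{eq:lead} applies. As $t\in R_m$, the points $t$ and $m+t$ lie in different blocks, and (B2) gives \eqref{eq:late}. In particular $q_m\leq m$, and so
\[
\Lambda_m=\{s\in\Lambda:\tau(s)\leq q_m\}.
\]
Note also that $[0,s_0]\subset\Lambda_m$, because $\tau(s)\leq s_0\leq m$ for $s\leq s_0$.

Now let $N>m_0^2$ and $G_N:=\{m\in G:\sqrt N\leq m<N\}$. If $m,m'\in G_N$, then \eqref{eq:late} gives $q_{m'}\leq\sqrt{m'}<m$. So the elements of $\Lambda$ of type $q_{m'}$ belong to $\Lambda_m$, and $q_m\geq q_{m'}$. By symmetry, $q_m$ is constant on $G_N$. Hence so are $\Lambda_m$ and $y_m^j$. Assuming that $G_N\neq\varnothing$, denote these common values by $q$, $\Lambda'$ and $y^j$, and let $t^*:=\max\Lambda'$.

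\medskip
\noindent\textbf{Step 3: counting.} It suffices to prove that $\#G_N\leq\eta N$ for all large $N$.

Suppose first that $t^*\geq N$. Then $t^*>s_1$ and $t^*>4^q\geq2q$. So $t^*$ belongs to a block, and by \eqref{eq:lead} the point $t^*+m$ belongs to a different block for every $m\in G_N$. By (B3),
\[
\#G_N\leq\tau(t^*)4^{-\tau(t^*)}N.
\]
Only finitely many $s\in\Lambda$ satisfy $\tau(s)4^{-\tau(s)}>\eta$, since $\Lambda$ has finitely many elements of each type. As $t^*\geq N$, the bound is at most $\eta N$ for large $N$.

Suppose now that $t^*<N$. The polynomials $y^j$ have degree less than $N$, so
\[
S:=\Big\{t:\max_{j\leq k}|[y^j]_t|>2\theta_t\Big\}\subset[0,N).
\]
We have $\#S\geq k$. Otherwise some combination $y=\sum_j\alpha_jy^j$ with $\sum_j|\alpha_j|=1$ would satisfy $[y]_t=0$ for all $t\in S$, and hence $|[y]_t|\leq2\theta_t$ for all $t$. Lemma~\ref{Lem:coord} would give $\|y\|_e\leq\sum_t2\theta_t(t+1)<\kappa$. This contradicts \eqref{eq:kappa}, because $e_s^*(y)=\sum_j\alpha_jx_s^j$ for $s\leq s_0$.

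Let $t\in S$ and $m\in G_N$. By \eqref{eq:coef}, either $t\in\Lambda'$, or $\tau(t)\leq t<2q\leq m$. In both cases $t\in R_m$. Also $m+t\geq2q$ by \eqref{eq:late}. The Claim now forces $m+t\in Z$. Therefore $S+m\subset Z$ for every $m\in G_N$, and (B4) gives $\#G_N\leq\eta N$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{The:Frechet}}

In view of Proposition~\ref{Pro:basic}, only (b) remains. Let $F\subset X$ be an infinite-dimensional closed subspace. Choose a linearly independent sequence $(x^j)_{j\in\NN}$ in $F$ with $p_j(x^j)\leq2^{-j}$. By Proposition~\ref{Pro:rare}, applied for every $\eta>0$, the set
\[
G_\infty:=\left\{m\in\NN_0:p_1(T^mx^j)\leq m^2\text{ for all }j\in\NN\right\}
\]
has density zero. Let $(\xi_j)_{j\in\NN}$ be independent random variables, uniformly distributed between $0$ and $1$, and consider the random vector $x:=\sum_j\xi_jx^j\in F$.

If $m\in\NN\setminus G_\infty$, there is $j$ with $p_1(T^mx^j)>m^2$. Fix all the variables except $\xi_j$. By the triangle inequality, two values of $\xi_j$ for which $p_1(T^mx)\leq\sqrt m$ differ by at most $2m^{-3/2}$. Hence
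\[
\mathbb P\left(p_1(T^mx)\leq\sqrt m\right)\leq2m^{-3/2}.
\]
By the Borel--Cantelli lemma, almost surely $p_1(T^mx)>\sqrt m$ for all but finitely many $m\notin G_\infty$. This proves (b). Such a vector is non-zero, and it visits the open set $\{p_1<1\}$ with density zero. So $F$ is not a $\Uc$-frequently hypercyclic subspace.\qed

\subsection{Comments on Theorem~\ref{The:Frechet}}

\begin{remark}[\textbf{Where the Banach argument breaks down}]
In Lemma~\ref{Lem:tight} we used that $T^m$ maps a ball to a set that is bounded for the same norm. This is false for $p_1$, as one sees by applying $T$ to $e_s$ when $s$ is the last element of a block. Proposition~\ref{Pro:rare} shows that the obstruction is real: the density with which $k$ independent vectors can be simultaneously small tends to zero as $k\to\infty$, in contrast with Proposition~\ref{Pro:joint}.
\end{remark}

\section{Applications and open problems}\label{Sec:7}

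Theorem~\ref{The:Banach} turns every sufficient condition for hypercyclic subspaces on Banach spaces into one for $\Uc$-frequently hypercyclic subspaces. For instance, a standard index argument gives the following (compare \cite[Corollary~7.4]{LM}).

\begin{corollary}\label{Cor:injective}
Every one-to-one $\Uc$-frequently hypercyclic operator on a real or complex Banach space has a $\Uc$-frequently hypercyclic subspace.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{The:Banach}, $\til T-\lambda$ is Fredholm for every $\lambda\in\cl\DD$. Its range is dense, by (F1) applied to the polynomial $P$ of Section~\ref{Sec:5}. So it is onto, and its index is the dimension of its kernel. The index is constant on $\cl\DD$ and vanishes at $\lambda=0$. Hence the spectrum of $\til T$ does not meet $\cl\DD$, and $\|\til T^{-n}\|\to0$. Then every non-zero orbit of $T$ tends to infinity, contradicting hypercyclicity.
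\end{proof}

\begin{example}
Each of the following operators has a $\Uc$-frequently hypercyclic subspace:
\begin{enumerate}[--]
\item every $\Uc$-frequently hypercyclic bilateral weighted shift on $c_0(\ZZ)$, by Corollary~\ref{Cor:injective} (the case of $\ell^p(\ZZ)$ is in \cite{BesMen});
\item every $\Uc$-frequently hypercyclic operator among the C-type operators for which a hypercyclic subspace was obtained in \cite[Section~7.1]{LM}.
\end{enumerate}
The second class includes operators from \cite{GMM} that are not frequently hypercyclic, see \cite[Example~7.5]{LM}. Theorem~\ref{The:BM} does not apply to them.
\end{example}

\subsection{Open problems}

The space of Theorem~\ref{The:Frechet} was built for the purpose, and it contains a copy of $\ell^1$. It would be interesting to know how far the equivalence of Theorem~\ref{The:Banach} extends on the classical non-normable spaces.

\begin{question}
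On the space of entire functions, or more generally on a nuclear Fr\'echet space, does every $\Uc$-frequently hypercyclic operator with a hypercyclic subspace have a $\Uc$-frequently hypercyclic subspace?
\end{question}

Proposition~\ref{Pro:rare} also shows that the bounded orbits of our example span a finite-dimensional space, so the operator is not chaotic.

\begin{question}
Can the operator in Theorem~\ref{The:Frechet} be chosen to be chaotic?
\end{question}

\begin{thebibliography}{99}

\bibitem{AABF} N.~G. Albuquerque, T.~R. Alves, G. Botelho and V.~V. F\'avaro, On hypercyclic and (common) upper frequently hypercyclic subspaces, arXiv:2605.07563 (2026).

\bibitem{Bar} A. Barbosa, On the criterion for hypercyclic subspaces, arXiv:2612.05891 (2026).

\bibitem{BG} F. Bayart and S. Grivaux, Frequently hypercyclic operators, {\em Trans. Amer. Math. Soc.} 358 (2006), 5083--5117.

\bibitem{BaMa} F. Bayart and \'E. Matheron, {\em Dynamics of linear operators}, Cambridge University Press, 2009.

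\bibitem{BR} F. Bayart and I.~Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, {\em Ergodic Theory Dynam. Systems} 35 (2015), 691--709.

\bibitem{BesMen} J. B\`es and Q. Menet, Existence of common and upper frequently hypercyclic subspaces, {\em J. Math. Anal. Appl.} 432 (2015), 10--37.

\bibitem{BGE12} A. Bonilla and K.-G. Grosse-Erdmann, Frequently hypercyclic subspaces, {\em Monatsh. Math.} 168 (2012), 305--320.

\bibitem{BGE18} A. Bonilla and K.-G. Grosse-Erdmann, Upper frequent hypercyclicity and related notions, {\em Rev. Mat. Complut.} 31 (2018), 673--711.

\bibitem{dRR} M. de la Rosa and C. Read, A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic, {\em J. Operator Theory} 61 (2009), 369--380.

\bibitem{EEM} R. Ernst, C. Esser and Q. Menet, $\Uc$-frequent hypercyclicity notions and related weighted densities, {\em Israel J. Math.} 241 (2021), 817--848; arXiv:1907.05502.

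\bibitem{GLM} M. Gonz\'alez, F. Le\'on-Saavedra and A. Montes-Rodr\'iguez, Semi-Fredholm theory: hypercyclic and supercyclic subspaces, {\em Proc. London Math. Soc.} (3) 81 (2000), 169--189.

\bibitem{GM} S. Grivaux and \'E. Matheron, Invariant measures for frequently hypercyclic operators, {\em Adv. Math.} 265 (2014), 371--427.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, Linear dynamical systems on Hilbert spaces: typical properties and explicit examples, {\em Mem. Amer. Math. Soc.} 269 (2021).

\bibitem{GrPe} K.-G. Grosse-Erdmann and A. Peris, {\em Linear chaos}, Springer, 2011.

\bibitem{LeMu} F. Le\'on-Saavedra and V. M\"uller, Hypercyclic sequences of operators, {\em Studia Math.} 175 (2006), 1--18.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I}, Springer, 1977.

\bibitem{LM} A. L\'opez-Mart\'inez, Recurrent subspaces in Banach spaces, {\em Int. Math. Res. Not. IMRN} 2024, no.~11, 9067--9087.

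\bibitem{McD} C. McDiarmid, On the method of bounded differences, in {\em Surveys in combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Men14} Q. Menet, Hypercyclic subspaces and weighted shifts, {\em Adv. Math.} 255 (2014), 305--337.

\bibitem{Men15} Q. Menet, Existence and non-existence of frequently hypercyclic subspaces for weighted shifts, {\em Proc. Amer. Math. Soc.} 143 (2015), 2469--2477.

\bibitem{Mon} A. Montes-Rodr\'iguez, Banach spaces of hypercyclic vectors, {\em Michigan Math. J.} 43 (1996), 419--436.

\bibitem{Shk} S. Shkarin, On the spectrum of frequently hypercyclic operators, {\em Proc. Amer. Math. Soc.} 137 (2009), 123--134.

\end{thebibliography}

\end{document}
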